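\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}

\begin{document}
\title[A Posteriori Gaussian States on CCR]{A Posteriori Gaussian States on CCR
by Orthogonal Projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Belavkin's theorem on the posterior dynamics of a
quasi-free CCR system under continual nondemolition observation. The Gaussian
form of the posterior state, the Kalman and Riccati equations and the
probability density of the record are obtained under the original hypotheses,
which allow infinitely many modes, a continuum of channels, partial observation
and merely integrable coefficients. The posterior mean is defined as an
orthogonal projection, and its equation is found from one product rule for
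scalar products. The quantum filtering equation is not used, and the Riccati
equation does not have to be solved. The collapse of an unstable oscillator
from an arbitrary state of finite energy is treated as an example.
\end{abstract}

\maketitle

\section{Introduction}

A Gaussian state of a linear open Bose system remains Gaussian when it is
conditioned on a continual observation of the output field. Its mean follows a
Kalman filter, its covariance follows a Riccati equation, and the record has an
explicit density with respect to the Wiener measure. For a general CCR algebra
this is Theorem~4 of Belavkin's paper \cite{B92}, the result to which that paper
leads and from which it derives the a posteriori collapse.

The proof in \cite{B92} starts from a unitary quantum stochastic evolution and
derives a linear stochastic equation for the posterior state of a general
system. On Weyl operators this becomes a stochastic partial differential
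equation, which is solved by a Gaussian ansatz. The general equation is
established there for bounded couplings, whereas linear couplings are unbounded.
Moreover, the ansatz identifies the posterior state only when one has a
uniqueness theorem and a global solution of the operator Riccati equation.
Later derivations for finitely many modes \cite{EB,V,ZD} keep the same order:
first the general filter \cite{BHJ}, then its Gaussian solution. Another
derivation conditions on one infinitesimal time step after another \cite{GLS}.

It is also well known that linear quantum filtering resembles the classical
theory of Kalman and Bucy \cite{KB}; see \cite{B80,C}. The closest work to ours
is that of M\"{u}ller-Ebhardt et al.\ \cite{ME}. For stable stationary systems
they split a Heisenberg operator into a linear functional of the record and an
uncorrelated remainder, and compute the former by Wiener--Hopf factorization.
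We use this splitting together with Kailath's innovations method \cite{K68} and
the idea of his likelihood formula \cite{K69}. Rigorous accounts of that method
\cite{D,O} treat finite-dimensional systems. In \cite{O}, for example, the
record is recovered from the innovations by solving a Volterra equation, and the
filter is found by differentiating its integral kernel.

In this paper the argument is reduced to one identity and one inequality. The
identity is a product rule for the scalar product of two linear fields. Its
imaginary part gives the nondemolition property. Its real part, applied to the
three pairs formed from the innovation and the estimation error, gives the
whiteness of the innovation, the Kalman gain and the Riccati equation. The
inequality is a coercivity estimate on short time intervals, which replaces the
Volterra equation. The posterior mean and covariance are defined before their
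equations are derived, so no question of existence or uniqueness for these
equations arises.

Apart from elementary functional analysis and the definition of Weyl operators,
we use only classical It\^{o} calculus with the theorems of Novikov and
Girsanov, and these only for the density. We use neither the Kalman--Bucy
theorem nor any result of \cite{B92}. In particular, Theorems~1 and~2 of
\cite{B92}, on general systems with bounded couplings, are bypassed and not
reproved. For the quasi-free system the linear posterior equation comes out at
the end as a consequence.

\section{A linear Langevin model with continual observation}

We recall the model of \cite{B92} on an arbitrary finite interval $[0,T]$.
Hilbert spaces are separable, coefficients are measurable, and complex scalar
products $(\cdot|\cdot)$ are antilinear in the first argument.

Let $E$ be a real Hilbert space with scalar product $\langle\xi,\eta\rangle$ and
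norm $|\xi|$; in \cite{B92} it is the completion of $\Re\Xi$ in the covariance
norm. Let $s(\xi,\eta)=\langle\xi,\mathbf{s}\eta\rangle$ be a bounded
skew-symmetric form on $E$.\footnote{In \cite{B92} the operator $\mathbf{s}$ is
introduced by the transposed formula, but the Langevin and filtering equations
printed there require the present convention.} Both forms are extended
bilinearly to $E+iE$, whose conjugation is denoted by $\sharp$. The system
consists of operators $R(\xi)$, $\xi\in E$, in a Gaussian state $\phi_0$:
\[
[R(\xi),R(\eta)]=-is(\xi,\eta),\qquad
\phi_0\{e^{iR(\xi)}\}=e^{i\vartheta_0(\xi)-|\xi|^2/2},
\]
where $\vartheta_0$ is a bounded linear functional. As in \cite{B92}, this state,
pure or mixed, is realized as the vacuum of the Fock space over a Hilbert space
$\mathrm{H}$. Thus $R(\xi)=\vartheta_0(\xi)+A(j\xi)+A^*(j\xi)$ for a real linear
map $j:E\to\mathrm{H}$ with
$(j\xi|j\eta)=\langle\xi,\eta\rangle-\frac{i}{2}s(\xi,\eta)$.

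The channels form a $\sigma$-finite measure space $(\Lambda,\lambda)$. The
coupling operators are $R(\zeta_{t,x})$, where $\zeta_{t,x}\in E+iE$ and
$x\in\Lambda$. The quadratic Hamiltonian is given by vectors $\upsilon_t\in E$
and real symmetric forms $\omega_t$. Put
\[
\varepsilon_t(\xi,\eta)=\int_\Lambda\langle\xi,\zeta_{t,x}\rangle
\langle\eta,\zeta_{t,x}^\sharp\rangle\lambda(\dd x),\qquad
\langle\xi,\boldsymbol{\kappa}_t\eta\rangle
=i\Im\varepsilon_t(\xi,\eta)+i\omega_t(\xi,\eta).
\]
The output is observed on a family $\mathcal{B}$ of sets of finite measure. Let
$K\subseteq L^2(\Lambda)$ be the closed real span of their indicators. The
averaged coupling $\bar\zeta_{t,x}\in E+iE$ is such that
$x\mapsto\langle\xi,\bar\zeta_{t,x}\rangle$ is the projection of
$x\mapsto\langle\xi,\zeta_{t,x}\rangle$ onto $K+iK$. Write
$c_{t,x}=2\Re\bar\zeta_{t,x}$ and $|c_t|^2=\int|c_{t,x}|^2\lambda(\dd x)$. We
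assume only the integrability conditions of \cite{B92}:
\begin{equation}\label{hyp}
\int_0^T\bigl(|\upsilon_t|+\|\boldsymbol{\kappa}_t\|+|c_t|^2\bigr)\dd t<\infty,
\qquad \int_0^T\varepsilon_t(\xi,\xi)\dd t<\infty\quad\forall\xi\in E.
\end{equation}

For $\xi\in E$ and $g\in K$ we abbreviate
\[
D_t\xi=-i\boldsymbol{\kappa}_t\mathbf{s}\xi,\qquad
(B_t\xi)(x)=-is(\xi,\zeta_{t,x}),\qquad
C_tg=\int_\Lambda g(x)c_{t,x}\lambda(\dd x).
\]
Here $D_t\xi$ and $C_tg$ belong to $E$, and $|C_tg|\le|c_t|\,\|g\|$. The
definitions give $(B_t\xi|B_t\eta)=\varepsilon_t(\mathbf{s}\eta,\mathbf{s}\xi)$,
and hence
$s(D_t\xi,\eta)=\Im(B_t\xi|B_t\eta)+\omega_t(\mathbf{s}\eta,\mathbf{s}\xi)$.
Antisymmetrizing this, and computing $(B_t\xi|g)$ directly, we get
\begin{align}
2\Im(B_t\xi|B_t\eta)&=s(D_t\xi,\eta)+s(\xi,D_t\eta),\label{BB}\\
(B_t\xi|g)&=\int_\Lambda s(\xi,\Im\bar\zeta_{t,x})g(x)\lambda(\dd x)
+\frac{i}{2}s(\xi,C_tg).\label{Bg}
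\end{align}

All our observables lie in the space $\mathcal{G}$ of linear fields
\[
X=m+A(u)+A^*(u),\qquad m\in\mathbb{R},\quad
u\in\mathrm{H}\oplus L^2([0,T]\times\Lambda),
\]
acting in the Fock space over this direct sum. Let $\mathsf{E}$ be the vacuum
expectation and $(X|X')=\mathsf{E}[XX']=mm'+(u|u')$. The Weyl operators satisfy
\cite[\S20]{P}
\begin{equation}\label{weyl}
e^{iX}e^{iX'}=e^{-i\Im(X|X')}e^{i(X+X')},\qquad
\mathsf{E}\,e^{iX}=e^{im-\|u\|^2/2}.
\end{equation}
Thus $X$ and $X'$ commute when $(X|X')$ is real. We regard $\mathcal{G}$ as a
real Hilbert space with scalar product $\Re(X|X')$. Orthogonality and Bochner
integrals refer to this structure.

Let $\mathcal{G}_t$ consist of the fields whose $u$ vanishes on
$(t,T]\times\Lambda$. For $f\in L^2([0,T]\times\Lambda)$ let $w_t(f)$ be the
field with $m=0$ and $u=f1_{[0,t]}$. We write
\begin{equation}\label{dX}
\dd X_t=F_t\,\dd t+\dd w_t(f)
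\end{equation}
if $X_t=X_0+\int_0^tF_r\dd r+w_t(f)$ with $X_0\in\mathcal{G}_0$ and integrable
$F_r\in\mathcal{G}_r$. The Langevin and output equations of \cite{B92} then read
\begin{align}
\dd R_t(\xi)&=\{R_t(D_t\xi)+s(\upsilon_t,\xi)\}\dd t+\dd w_t(B\xi),
& R_0&=R,\label{R}\\
\dd y_t(g)&=R_t(C_tg_t)\dd t+\dd w_t(g),& y_0&=0.\label{y}
\end{align}
Here $g\in L^2([0,T];K)$, and
$y_t(g)=\int_0^t\int_\Lambda g_r(x)\,\dd Y_r(\dd x)$ is the integral of $g$
against the record $Y$.

By (\ref{hyp}) and the closed graph theorem, $\xi\mapsto B\xi$ is bounded from
$E$ to $L^2([0,T]\times\Lambda)$. Since $\|D_t\|$ is integrable, Picard iteration
gives the unique solution of (\ref{R}) as a strongly continuous family of
operators $R_t:E\to\mathcal{G}_t$ with $M=\sup_t\|R_t\|<\infty$. We fix a
partition of $[0,T]$ into finitely many intervals $I$, on each of which
\begin{equation}\label{delta}
\delta_I^2:=M^2\int_I|c_r|^2\dd r<1.
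\end{equation}

\section{A product rule and the innovation process}

The following identity is the most elementary case of It\^{o}'s formula.

\begin{lemma}\label{product}
If $X$ and $X'$ have differentials of the form (\ref{dX}), then
\[
(X_t|X'_t)=(X_0|X'_0)+\int_0^t\bigl\{(F_r|X'_r)+(X_r|F'_r)+(f_r|f'_r)\bigr\}\dd r.
\]
\end{lemma}

\textbf{Proof.} Expand the left side and split the double integral of
$(F_r|F'_{r'})$ along the diagonal $r=r'$. For $Z\in\mathcal{G}_r$ and $r\le t$
we have $(Z|w_t(f))=(Z|w_r(f))$, and likewise for $f'$. Hence the terms
containing $F$ or $F'$ add up to the integrals of $(F_r|X'_r)$ and $(X_r|F'_r)$.
The remaining terms are $(X_0|X'_0)$ and
$(w_t(f)|w_t(f'))=\int_0^t(f_r|f'_r)\dd r$.\hfill$\Box$

\medskip
Its imaginary part gives the nondemolition property, by essentially the
calculation that follows Theorem~3 in \cite{B92}.

\begin{lemma}\label{qnd}
The operators $R_t(\xi)$ satisfy the same CCR as $R(\xi)$, and $y_t(g)$ commutes
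with $R_t(\xi)$ and with $y_t(g')$.
\end{lemma}

\textbf{Proof.} Put $\sigma_t(\xi,\eta)=2\Im(R_t(\xi)|R_t(\eta))+s(\xi,\eta)$ and
$\tau_t(\xi)=2\Im(R_t(\xi)|y_t(g))$. By Lemma~\ref{product}, (\ref{BB}) and
(\ref{Bg}),
\begin{align*}
\sigma_t(\xi,\eta)&=\int_0^t\{\sigma_r(D_r\xi,\eta)+\sigma_r(\xi,D_r\eta)\}\dd r,\\
\tau_t(\xi)&=\int_0^t\{\tau_r(D_r\xi)+\sigma_r(\xi,C_rg_r)\}\dd r.
\end{align*}
Gronwall's inequality for the norms gives $\sigma=0$ and then $\tau=0$.
Consequently all three integrands in Lemma~\ref{product} for $(y_t(g)|y_t(g'))$
are real.\hfill$\Box$

\medskip
Let $\mathcal{Y}_t\subseteq\mathcal{G}_t$ be the closed real span of $1$ and all
$y_t(g)$, and let $\Pi_t$ be the orthogonal projection onto it. These spaces
increase with $t$, because $y_r(g)=y_t(g1_{[0,r]})$ for $r\le t$. In particular
$\Pi_t$ is strongly measurable in $t$. We \emph{define} the estimate, its error
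and the error covariance by
\begin{equation}\label{def}
\begin{gathered}
\hat\vartheta_t(\xi)=\Pi_tR_t(\xi),\qquad
e_t(\xi)=R_t(\xi)-\hat\vartheta_t(\xi),\\
p_t(\xi,\eta)=\langle\xi,\mathbf{p}_t\eta\rangle=\Re(e_t(\xi)|e_t(\eta)).
\end{gathered}
\end{equation}
The operators $\hat\vartheta_t$ and $e_t$ have norm at most $M$. Since
$\mathcal{Y}_0=\mathbb{R}1$, at $t=0$ we recover $\vartheta_0$ and
$\mathbf{p}_0=1$. The \emph{innovation} is
\begin{equation}\label{innov}
\tilde y_t(g)=y_t(g)-\int_0^t\hat\vartheta_r(C_rg_r)\dd r
=\int_0^te_r(C_rg_r)\dd r+w_t(g).
\end{equation}
It is the integral of $g$ against
$\dd\tilde Y_r(\dd x)=\dd Y_r(\dd x)-\hat\vartheta_r(c_{r,x})\lambda(\dd x)\dd r$.

\begin{lemma}\label{onto}
The map $\tilde y_T$ is an isometry of $L^2([0,T];K)$ onto
$\mathcal{Y}_T\ominus\mathbb{R}1$, and $\Pi_t\tilde y_T(g)=\tilde y_t(g)$.
\end{lemma}

\textbf{Proof.} The first expression in (\ref{innov}) shows that
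$\tilde y_t(g)\in\mathcal{Y}_t$. The second shows that its increments after time
$t$ are orthogonal to $\mathcal{Y}_t$. This proves the last assertion and, for
$t=0$, the orthogonality to $1$. Since $e_t(C_tg_t)\perp\tilde y_t(g)$,
Lemma~\ref{product} gives $\|\tilde y_T(g)\|^2=\|g\|^2$.

It remains to show, for each interval $I=[a,b]$ of the partition, that
$\tilde y_T$ maps $L^2(I;K)$ onto $\mathcal{N}=\mathcal{Y}_b\ominus\mathcal{Y}_a$.
For $g\in L^2(I;K)$ put $Sg=(1-\Pi_a)y_b(g)$. The bounded operator $S$ has dense
range in $\mathcal{N}$ by the definition of $\mathcal{Y}_b$. We also have
$\tilde y_T(g)=\tilde y_b(g)\in\mathcal{N}$, so
\[
\|Sg-\tilde y_T(g)\|
=\Bigl\|(1-\Pi_a)\int_I\hat\vartheta_r(C_rg_r)\dd r\Bigr\|\le\delta_I\|g\|.
\]
Therefore
\begin{equation}\label{coercive}
\Re(Sg|\tilde y_T(g))\ge(1-\delta_I)\|g\|^2.
\end{equation}
Thus $S$ is bounded below, and its range is all of $\mathcal{N}$. If an element
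$Sg$ of $\mathcal{N}$ is orthogonal to the closed subspace
$\tilde y_T(L^2(I;K))$, then $g=0$ by (\ref{coercive}). Hence this subspace is
$\mathcal{N}$.\hfill$\Box$

\section{A Gaussian posterior state and continuous collapse}

By Lemma~\ref{qnd}, (\ref{weyl}) and the spectral theorem, the elements of
$\mathcal{Y}_T$ are jointly Gaussian random variables on the probability space
$(\Omega,\nu)$ of the record, and their norm is that of $L^2(\nu)$. Let
$\mathcal{F}_t$ be the completed $\sigma$-algebra generated by the record up to
time $t$. Let $\mu$ denote the measure under which $Y$ is a standard Wiener
process, that is, under which $y_T(g)$ is centered Gaussian with variance
$\|g\|^2$.

The \emph{nonnormalized posterior state} is given by the
$\mathcal{F}_t$-measurable, $\mu$-integrable functions $\hat\phi_t(\xi)$ such
that
\begin{equation}\label{post}
\mathsf{E}\bigl[e^{iy_t(g)}e^{iR_t(\xi)}\bigr]
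=\int e^{iy_t(g)}\hat\phi_t(\xi)\,\dd\mu\qquad\forall g\in L^2([0,T];K).
\end{equation}
This is the defining relation in Lemma~2 of \cite{B92}, with $ig$ in place of
$g$. It determines $\hat\phi_t(\xi)$ almost surely, by uniqueness of Fourier
transforms. Existence is part of the following theorem, which is Theorem~4 of
\cite{B92}.

\begin{theorem}\label{main}
Under the conditions (\ref{hyp}) the measures $\nu$ and $\mu$ are equivalent, and
the posterior state has the Gaussian form
\begin{equation}\label{gauss}
\hat\phi_t(\xi)=\hat\rho_t\exp\{i\hat\vartheta_t(\xi)-\tfrac12p_t(\xi,\xi)\}.
\end{equation}
The density $\dd\nu/\dd\mu$ on $\mathcal{F}_t$ is
\begin{equation}\label{rho}
\hat\rho_t=\exp\int_0^t\!\int_\Lambda\Bigl\{
\hat\vartheta_r(2\Re\bar\zeta_{r,x})\,\dd Y_r(\dd x)
-\tfrac12\hat\vartheta_r(2\Re\bar\zeta_{r,x})^2\lambda(\dd x)\dd r\Bigr\}.
\end{equation}
With $\mathbf{k}_t=\mathbf{p}_t+\frac{i}{2}\mathbf{s}$, the posterior mean and
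covariance satisfy, for every $\xi\in E$,
\begin{align}
\dd\hat\vartheta_t(\xi)+\hat\vartheta_t(i\boldsymbol{\kappa}_t\mathbf{s}\xi)\dd t
&=\int_\Lambda2\Re\langle\xi,\mathbf{k}_t\bar\zeta^\sharp_{t,x}\rangle
\,\dd\tilde Y_t(\dd x)+s(\upsilon_t,\xi)\dd t,\label{kalman}\\
\frac{\dd}{\dd t}p_t(\xi,\xi)+2p_t(\xi,i\boldsymbol{\kappa}_t\mathbf{s}\xi)
&=\varepsilon_t(\mathbf{s}\xi,\mathbf{s}\xi)
-\int_\Lambda|2\Re\langle\xi,\mathbf{k}_t\bar\zeta^\sharp_{t,x}\rangle|^2
\lambda(\dd x),\label{riccati}
\end{align}
in integral form, with initial values $\vartheta_0(\xi)$ and $|\xi|^2$.
\end{theorem}

\textbf{Proof.} \emph{The filter.} Fix $\xi$ and put
\[
m_t=\hat\vartheta_t(\xi)-\vartheta_0(\xi)
-\int_0^t\{\hat\vartheta_r(D_r\xi)+s(\upsilon_r,\xi)\}\dd r\in\mathcal{Y}_t.
\]
Since $\Pi_t\Pi_r=\Pi_t$ for $r\ge t$, equation (\ref{R}) gives
\[
\Pi_t(m_T-m_t)=\Pi_t\bigl(w_T(B\xi)-w_t(B\xi)\bigr)=0.
\]
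Thus $m_t=\Pi_tm_T$, and $m_T\perp1$ because $m_0=0$. By Lemma~\ref{onto} there is
a $\gamma\in L^2([0,T];K)$ with $m_t=\tilde y_t(\gamma)$ for all $t$. This is
(\ref{kalman}) with a gain $\gamma$ still to be identified. Subtracting it from
(\ref{R}) and using (\ref{innov}), we get
\begin{equation}\label{error}
\dd e_t(\xi)=e_t(D_t\xi-C_t\gamma_t)\dd t+\dd w_t(B\xi-\gamma).
\end{equation}

\emph{The gain.} Apply Lemma~\ref{product} to $e_t(\xi)$ and $\tilde y_t(g)$, and
take real parts. All errors at time $t$ are orthogonal to $\tilde y_t(g)$, so
\[
0=\int_0^T\{p_t(\xi,C_tg_t)+\Re(B_t\xi-\gamma_t|g_t)\}\dd t
\qquad\forall g\in L^2([0,T];K).
\]
Hence, for almost all $t$,
\begin{equation}\label{gain}
(\gamma_t|g)=p_t(\xi,C_tg)+\Re(B_t\xi|g)\qquad\forall g\in K.
\end{equation}
By (\ref{Bg}) this means
\[
\gamma_t(x)=p_t(\xi,c_{t,x})+s(\xi,\Im\bar\zeta_{t,x})
=2\Re\langle\xi,\mathbf{k}_t\bar\zeta^\sharp_{t,x}\rangle,
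\]
which proves (\ref{kalman}).

\emph{The Riccati equation.} Apply Lemma~\ref{product} to $e_t(\xi)$ and itself,
and then use (\ref{gain}) with $g=\gamma_t$:
\begin{align*}
\frac{\dd}{\dd t}p_t(\xi,\xi)
&=2p_t(\xi,D_t\xi-C_t\gamma_t)+\|B_t\xi-\gamma_t\|^2\\
&=2p_t(\xi,D_t\xi)+\|B_t\xi\|^2-\|\gamma_t\|^2.
\end{align*}
Since $\|B_t\xi\|^2=\varepsilon_t(\mathbf{s}\xi,\mathbf{s}\xi)$, this is
(\ref{riccati}).

\emph{The density.} Take an orthonormal basis $(g^j)$ of $K$ and put
\[
Y^j_t=y_t(g^j),\qquad \tilde Y^j_t=\tilde y_t(g^j),\qquad
h^j_t=\hat\vartheta_t(C_tg^j).
\]
Then $\dd Y^j=\dd\tilde Y^j+h^j\dd t$ and $\sum_j\|h^j_t\|^2\le M^2|c_t|^2$. The
$\tilde Y^j$ are jointly Gaussian, so by Lemma~\ref{onto} they are independent
Brownian motions under $\nu$, generating the filtration $(\mathcal{F}_t)$.
Choosing progressive versions of the adapted processes $h^j$, we obtain a
continuous square integrable martingale
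\[
N_t=\sum_j\int_0^th^j_r\,\dd\tilde Y^j_r,\qquad
[N]_t=\sum_j\int_0^t(h^j_r)^2\dd r.
\]
Put $Z_t=\exp(-N_t-\frac12[N]_t)$. We use two standard facts
\cite[Ch.~VIII, \S1]{RY}. By Novikov's criterion, $Z_t/Z_a$ is a martingale on
$[a,b]$ if $\exp\frac12([N]_b-[N]_a)$ is integrable. By Girsanov's theorem, if
$Z$ is a martingale on $[0,T]$, then the processes $\tilde Y^j+[\tilde Y^j,N]$
are independent Brownian motions under $Z_T\nu$.

Any Gaussian variable $h$, centered or not, satisfies
$\mathsf{E}h^{2n}\le2^nn!\,(\mathsf{E}h^2)^n$. So for an interval $I=[a,b]$ of the
partition, Minkowski's inequality in $L^n(\nu)$ and (\ref{delta}) give
\[
\mathsf{E}([N]_b-[N]_a)^n\le2^nn!\,\delta_I^{2n},\qquad
\mathsf{E}\exp\tfrac12([N]_b-[N]_a)\le\sum_{n\ge0}\delta_I^{2n}<\infty.
\]
Thus $Z$ is a martingale on each $I$, and hence on $[0,T]$. Since
$\tilde Y^j+[\tilde Y^j,N]=Y^j$, we have $Z_T\nu=\mu$. As $Z>0$, the two measures
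are equivalent, and the density $\dd\nu/\dd\mu$ on $\mathcal{F}_t$ is
\[
Z_t^{-1}=\exp\Bigl\{\sum_j\int_0^th^j_r\,\dd Y^j_r-\tfrac12[N]_t\Bigr\}.
\]
This is (\ref{rho}) written in the basis $(g^j)$.

\emph{The Gaussian form.} Put $X=y_t(g)+\hat\vartheta_t(\xi)\in\mathcal{Y}_t$. The
operators $y_t(g)$ and $R_t(\xi)$ commute, their sum is $X+e_t(\xi)$, and
$e_t(\xi)$ is orthogonal to $1$ and to $X$. Hence (\ref{weyl}) gives
\[
\mathsf{E}\bigl[e^{iy_t(g)}e^{iR_t(\xi)}\bigr]
=e^{-p_t(\xi,\xi)/2}\,\mathsf{E}\,e^{iX}
=\int e^{iy_t(g)}\,e^{i\hat\vartheta_t(\xi)-p_t(\xi,\xi)/2}\,\hat\rho_t\,\dd\mu.
\]
Comparison with (\ref{post}) proves (\ref{gauss}). In particular,
$\hat\vartheta_t$ and $p_t$ are the mean and covariance of the normalized
posterior state.\hfill$\Box$

\medskip
\textbf{Remark 1.} The linear posterior equation now follows. Let $\partial_\eta$
be the derivative with respect to $\xi$ in the direction $\eta$, so that
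$\partial_\eta\hat\phi_t(\xi)=\{i\hat\vartheta_t(\eta)-p_t(\xi,\eta)\}\hat\phi_t(\xi)$.
The classical It\^{o} formula, applied to (\ref{gauss})--(\ref{riccati}), gives
\begin{align*}
\dd\hat\phi_t(\xi)={}&\{\partial_{D_t\xi}+is(\upsilon_t,\xi)
-\tfrac12\varepsilon_t(\mathbf{s}\xi,\mathbf{s}\xi)\}\hat\phi_t(\xi)\,\dd t\\
&+i\int_\Lambda\{s(\xi,\Im\bar\zeta_{t,x})-\partial_{c_{t,x}}\}\hat\phi_t(\xi)
\,\dd Y_t(\dd x).
\end{align*}
This is the equation of Theorem~2 in \cite{B92} for Weyl operators and the
unbounded couplings $R(\zeta_{t,x})$. It is the point from which the original
proof of Theorem~\ref{main} starts.

\medskip
\textbf{Remark 2.} The three lemmas and the equations (\ref{kalman}),
(\ref{riccati}) involve only the form $(X|X')$ on fields $m+R(\xi)+w_T(f)$. They
therefore hold for any initial state with the same first and second moments as
$\phi_0$. In that case $\hat\vartheta_t$ is the best affine estimate and $p_t$ is
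its error covariance.

\medskip
\textbf{Example.} Consider an unstable oscillator under complex observation, as
at the end of \cite{B92}. Let $[Q,P]=i$ and $R(\xi)=\xi_1Q+\xi_2P$, and take the
Hamiltonian $\frac{\omega}{2}(Q^2+P^2)$. Two channels are observed, with
couplings $L_1=\frac12\sqrt{\alpha}\,(Q-iP)$ and $L_2=iL_1$, where $\alpha>0$.
Let $V_t$ be the matrix of $p_t$ in the coordinates $\xi_1,\xi_2$, and let $J$ be
the rotation by $\pi/2$. Then
\[
D=\tfrac{\alpha}{2}+\omega J,\qquad
\|B\xi\|^2=\tfrac{\alpha}{2}(\xi_1^2+\xi_2^2),\qquad
\gamma_t=\sqrt{\alpha}\,(V_t+\tfrac12)\xi,
\]
and (\ref{riccati}) becomes $\dot V=\omega(VJ-JV)+\alpha(\frac14-V^2)$. Put
$n_t=\frac12(\operatorname{tr}V_t-1)$. Since
$\operatorname{tr}V^2\ge\frac12(\operatorname{tr}V)^2$, we have
$\dot n\le-\alpha n(n+1)$, and so $n_t\le n_0e^{-\alpha t}$.

By Lemma~\ref{qnd} the errors $e_t(1,0)$ and $e_t(0,1)$ form a canonical pair.
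Their number operator $\frac12\{e_t(1,0)^2+e_t(0,1)^2-1\}$ has nonnegative integer
spectrum and expectation $n_t$. Hence at time $t$ the oscillator is found in the
coherent state centered at $\hat\vartheta_t$ with probability at least
$1-n_0e^{-\alpha t}$. By Remark~2 this holds for every initial state of finite
energy, Gaussian or not.

\section{Conclusion}

For a quasi-free system the observables and the record lie in one Hilbert space
of linear fields, and conditioning a Gaussian state amounts to an orthogonal
projection in that space. The commutation relations are needed only to ensure
that the present observables commute with the past record. Once the innovations
are known to span the record, the Kalman and Riccati equations express the
orthogonality of the error and the rate of change of its norm. The same
calculation serves for one mode and for a general CCR algebra.

\end{document}
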